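# A stable h-principle for Poisson quotients with zero bracket

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a fibration $q:P\to B$ of a closed Poisson manifold can be made into a Poisson quotient onto the zero bracket of $B$. For symplectic $P$, this asks for coisotropic fibers. We show that if $B$ is a sphere, or any compact symmetric space of rank one, then after multiplication by a symplectic torus the question is one of homotopy. If $q$ is homotopic to some Poisson map, however singular, then an isotopy of the product structure makes the fibration itself Poisson. For an arbitrary closed $B$, the same holds when $q$ is uniformly close to a Poisson map. As an application, we obtain a homotopical criterion for the existence of compact symplectic realizations.

**Contents.** 1. Introduction. 2. Thin families of diffeomorphisms. 3. Poisson maps up to stabilization. 4. Applications to Poisson quotients.

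## 1. Introduction

We consider data $(P,\pi,q)$, where $(P,\pi)$ is a closed Poisson manifold and $q:P\to B$ is a submersion onto a closed connected manifold. Throughout, $B$ carries the zero Poisson structure. Thus a map into $B$ is Poisson when the functions pulled back from $B$ commute.

**Motivation and the link to symplectic realizations.** Cabrera and Ortiz [CO] describe Poisson reduction through simple quotients of Lie algebroids carrying morphic forms. A basic case is a Poisson submersion with connected fibers, and in particular the setting of Libermann's theorem [CO, §4.3]. There the quotient map is part of the input. Here we ask when such a map exists.

For symplectic $P$, a Poisson submersion onto $B$ is a *compact symplectic realization*. Noncompact realizations always exist, and complete ones govern integrability [CF]. Much less is known about compact ones, even for the zero bracket; see [CFM, Ch. 12] for background. The standard examples are Lagrangian fibrations, whose bases are integral affine, which excludes spheres of dimension at least two.

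The two requirements on $q$ are of different natures. Poisson maps into $B$ are plentiful if singularities are allowed. Being a submersion is an open condition that ignores $\pi$. Asking for both means finding a nonsingular solution of $\binom n2$ equations in $n=\dim B$ unknown functions. On a symplectic manifold, the solutions of these equations form a $C^0$-closed set of smooth maps [CV, EP], so one cannot proceed by approximation.

**Stabilization.** We give $T^{2m}=\mathbb R^{2m}/\mathbb Z^{2m}$ the form $\sum_i dt_i\wedge d\theta_i$, and we write $\mathrm{pr}:P\times T^{2m}\to P$ for the projection. A submersion $q$ is **stably Poisson** if, for some $m$, there is a diffeomorphism $\phi$ of $P\times T^{2m}$, isotopic to the identity, such that $q\circ\mathrm{pr}\circ\phi$ is Poisson. Equivalently, an isotopy takes the product Poisson structure to one for which $q\circ \mathrm{pr}$ is itself Poisson.

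**Main results and outline.** Our main result says that, over a sphere, the two requirements can be met separately.

**Theorem A.** *Let $B$ be one of $S^n$, $\mathbb{RP}^n$, $\mathbb{CP}^n$, $\mathbb{HP}^n$, $\mathbb{OP}^2$, with $\dim B\geq2$. Let $P$ be a closed Poisson manifold and $q:P\to B$ a submersion. If $q$ is homotopic to a Poisson map, then $q$ is stably Poisson.*

*Consequently, $q$ is stably Poisson if and only if $q\circ\mathrm{pr}$ is homotopic to a Poisson map on $P\times T^{2m}$ for some $m\ge 0$.*

Nothing is assumed about the singularities of the Poisson map or the size of the homotopy. In particular, $q$ need not be Poisson over any open subset of $B$. For a general base we prove the version for short homotopies.

**Theorem B.** *For every closed connected Riemannian manifold $B$ there is an $\epsilon>0$ with the following property. If $P$ is a closed Poisson manifold and a submersion $q:P\to B$ lies at uniform distance less than $\epsilon$ from a Poisson map, then $q$ is stably Poisson. Both $\epsilon$ and the dimension of the torus depend only on $B$.*

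In Section 2, we construct families of diffeomorphisms of $B$, parametrized by tori, whose derivative in the parameter is surjective away from a family of curves. In Section 3, we use them to replace a Poisson map by any nearby map. Away from the curves the change is absorbed by reparametrizing the torus. Near the curves the map is made to have rank at most one, so that it is automatically Poisson. In rank one symmetric spaces the curves are closed geodesics and the diffeomorphisms are isometries, so the step can be repeated along a homotopy of any length. Section 4 contains the resulting criteria, an example in which the torus is necessary, and two obstructions.

**Comments about earlier work and about what is not proved.** Theorem A is a coisotropic counterpart of Thurston's criterion [Th] for a fibration to have symplectic fibers. The proof uses several known ideas:

- Moser's path method;
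- producing commuting functions by collapsing onto something one-dimensional, as in Zapolsky [Z];
- producing commuting functions by composing with Poisson actions, as in [GMM];
- multiplying by a torus to remove an obstruction to fibering, as in [CG].

A homotopical view of Poisson bracket invariants appears in [Ga]. The h-principle of [FF] concerns a different problem, the existence of symplectic foliations on open manifolds. We know of no earlier h-principle for Poisson submersions of closed manifolds.

Our results do not settle which spheres have a compact symplectic realization, and we construct no such realization here. They reduce that question to finding a closed symplectic manifold that fibers over the sphere in a suitable homotopy class (Corollaries 4.1 and 4.2). We also do not know whether Theorem A holds for every closed $B$.

### Poisson maps onto the zero structure

A smooth map $p:P\to B$ is Poisson exactly when $\pi$ vanishes on the image of $(d_xp)^*$ for every $x$. Three consequences will be used.

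**(P1)** The composite of a Poisson map $P\to B$ with any smooth map $B\to B'$ is Poisson.

**(P2)** The Poisson condition holds at every point where $dp$ has rank at most one.

**(P3)** If $F:P\times T^m\to B$ is smooth and every $F(\cdot,t)$ is Poisson, then $(x,t,\theta)\mapsto F(x,t)$ is Poisson on $P\times T^{2m}$.

We also need the following form of Moser's method.

**Lemma 1.1.** *Let $X$ be a closed manifold. Let $\Psi_{\lambda,z}:X\to B$ depend smoothly on $\lambda\in[0,1]$ and on $z$ in a manifold $Z$. Suppose that $d\Psi_{\lambda,z}$ is surjective at every point of the support of $\partial_\lambda\Psi$ in $[0,1]\times Z\times X$. Then there is a smooth family of diffeomorphisms $\phi_{\lambda,z}$ of $X$ such that*
$$\phi_{0,z}=\mathrm{id},\qquad \Psi_{\lambda,z}\circ\phi_{\lambda,z}=\Psi_{0,z}.$$

*Proof.* Fix a metric on $X$. Where $d\Psi$ is surjective, let $V$ be the unique vector orthogonal to $\ker d\Psi$ with $d\Psi(V)=-\partial_\lambda\Psi$. Put $V=0$ outside the support of $\partial_\lambda\Psi$. These two open sets cover $[0,1]\times Z\times X$, and the definitions agree on their overlap. So $V$ is smooth, and its flow is the required family. $\square$

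## 2. Thin families of diffeomorphisms

### 2.1 Definition and existence

Let $n=\dim B$ and let $T$ be a torus. For a smooth map $\Gamma:B\times T\to B$, we write $\Gamma_t=\Gamma(\cdot,t)$ and
$$\Sigma(\Gamma)=\{(a,t):\ \partial_t\Gamma(a,t)\text{ is not surjective}\}.$$
This is a compact set.

**Definition 2.1.** We call $\Gamma$ a **thin family** if the following hold.

1. Each $\Gamma_t$ is a diffeomorphism, and $\Gamma$ is smoothly homotopic, through such families, to the constant family $\mathrm{id}_B$.
2. The derivative $\partial_t\Gamma$ has rank at least $n-1$ everywhere.
3. There are an open set $T'\subset T$ and an embedded submanifold $A\subset B\times T'$ containing $\Sigma(\Gamma)$, such that $A\to T'$ is a submersion with one-dimensional fibers $A_t$, and
$$\operatorname{im}\partial_t\Gamma(a,t)+d\Gamma_t(T_aA_t)=T_{\Gamma_t(a)}B\qquad\text{for all }(a,t)\in\Sigma(\Gamma).$$

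Both constructions below use the fact that $T^{d-1}$ embeds as a two-sided hypersurface in any open ball of $\mathbb R^d$, for $d\geq 2$.

**Proposition 2.2.** *Every closed manifold of positive dimension has a thin family.*

*Proof.* Embed $B$ in $\mathbb R^N$, and let $\rho$ be the retraction of a tubular neighborhood onto $B$. For $(v,M)$ in a small ball about the origin of $\mathbb R^N\oplus\operatorname{End}(\mathbb R^N)$, the map
$$a\longmapsto\rho(a+v+Ma)$$
is a diffeomorphism of $B$. Let $t\mapsto(v(t),M(t))$ embed a torus $T$ as a hypersurface in this ball, with unit normal $\eta(t)=(\eta_0(t),\eta_1(t))$. Let $\Gamma_t$ be the corresponding diffeomorphism. Scaling $(v,M)$ to zero proves condition 1.

For $\xi\in T^*_{\Gamma_t(a)}B$, let $\zeta\in\mathbb R^N$ represent $(d\rho)^*\xi$. The assignment $\xi\mapsto\zeta$ is linear and injective. The pullback of $\xi$ by the derivative in $(v,M)$ is $(\zeta,\zeta a^{\top})$. Hence
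$$\xi\text{ annihilates }\operatorname{im}\partial_t\Gamma(a,t)\iff(\zeta,\zeta a^\top)\in\mathbb R\,\eta(t).$$
The annihilator therefore has dimension at most one, which is condition 2. If it is nonzero, then $\eta_0(t)\neq0$, the vector $\zeta$ is a multiple of $\eta_0(t)$, and
$$a=c(t):=\frac{\eta_1(t)^\top\eta_0(t)}{|\eta_0(t)|^2}.$$

Where $\rho(c(t))$ is defined, let $e(t)$ be the orthogonal projection of $(1+M(t))^\top\eta_0(t)$ onto $T_{\rho(c(t))}B$. Let $T'$ be the open set where $e(t)$ is defined and nonzero. For $t\in T'$, let $A_t$ be the open geodesic segment centered at $\rho(c(t))$ in the direction $e(t)$, with a fixed length smaller than the injectivity radius. These segments form an embedded submanifold $A\subset B\times T'$ that submerses onto $T'$.

Now let $(a,t)\in\Sigma(\Gamma)$, with annihilating covector $\xi\ne0$. The covector $\Gamma_t^*\xi$ is nonzero, and it is given by $y\mapsto\langle(1+M(t))^\top\zeta,y\rangle$. It is therefore dual to a nonzero multiple of $e(t)$. So $t\in T'$, $a\in A_t$ and $\xi(d\Gamma_t(e(t)))\neq0$. This is condition 3. $\square$

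**Proposition 2.3.** *Let $B$ be as in Theorem A, with its symmetric metric, and let $G$ be the identity component of its isometry group. Then $B$ has a thin family of the form $\Gamma_t(a)=\gamma(t)a$, with $\gamma:T\to G$ null-homotopic.*

*Proof.* We use the following standard facts [H]. For each $a\in B$ there is a Cartan decomposition $\mathfrak g=\mathfrak h_a\oplus\mathfrak p_a$. It is orthogonal for an invariant inner product, which can be normalized so that the infinitesimal action $X\mapsto X_B(a)$ is an isometry $\mathfrak p_a\to T_aB$. Since the rank is one, $G$ is transitive on the unit tangent bundle, and the centralizer in $\mathfrak p_a$ of a nonzero $X\in\mathfrak p_a$ is $\mathbb RX$.

It follows that
$$\mathcal U=\{(a,X)\in B\times\mathfrak g:\ X\in\mathfrak p_a,\ |X|=1\}$$
is a single $G$-orbit. Its projection to $\mathfrak g$ is a submersion onto an adjoint orbit $\mathcal O$. The fiber through $(a,X)$ is an orbit of the centralizer of $X$. The Lie algebra of this centralizer is the sum of its intersections with $\mathfrak h_a$ and $\mathfrak p_a$. Hence the fiber is a one-dimensional submanifold of $B$, with tangent line $\mathbb RX_B(a)$ at $a$.

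Let $\gamma$ embed a torus $T$ as a hypersurface in a coordinate ball of $G$. Then $\gamma$ is null-homotopic, so condition 1 holds. Let $\eta(t)\in\mathfrak g$ be a unit normal, translated to the identity on the left. Then
$$d\Gamma_t^{-1}\big(\operatorname{im}\partial_t\Gamma(a,t)\big)=\{Y_B(a):\ Y\perp\eta(t)\}.$$
For $X\in\mathfrak p_a$ and $Y\in\mathfrak g$ we have $\langle X_B(a),Y_B(a)\rangle=\langle X,Y\rangle$. The orthogonal complement of the displayed subspace is therefore
$$\{X_B(a):\ X\in\mathfrak p_a\cap\mathbb R\,\eta(t)\}.$$
This proves condition 2. It also shows that $(a,t)\in\Sigma(\Gamma)$ exactly when $(a,\eta(t))\in\mathcal U$.

Choose a smooth retraction $\kappa$ of a neighborhood of $\mathcal O$ onto $\mathcal O$. Let $T'$ be the preimage of this neighborhood under $\eta$, and set
$$A=\{(a,t)\in B\times T':\ (a,\kappa(\eta(t)))\in\mathcal U\}.$$
This is a pullback of the bundle $\mathcal U\to\mathcal O$, and it contains $\Sigma(\Gamma)$. At a point of $\Sigma(\Gamma)$, the tangent line to $A_t$ is $\mathbb R\,\eta(t)_B(a)$, which is the orthogonal complement just computed. This gives condition 3. $\square$

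### 2.2 Flattening a thin family

Given a thin family $\Gamma$, we set $\mathbb T=T\times T$ and define its **square**
$$\Delta:B\times\mathbb T\to B,\qquad\Delta(a,t,u)=\Gamma_u(\Gamma_t(a)).$$
The second copy of $T$ lets us move points onto the curves $A_t$ while keeping $t$ fixed.

**Proposition 2.4.** *There is a smooth family $(\sigma_a)_{a\in B}$ of diffeomorphisms of $\mathbb T$, smoothly isotopic to the constant family $\mathrm{id}$, such that the map*
$$\widehat\Delta(a,y):=\Delta(a,\sigma_a(y)),\qquad y\in\mathbb T,$$
*satisfies $\operatorname{rank}\partial_a\widehat\Delta\leq1$ on an open neighborhood $O$ of $\Sigma(\widehat\Delta)$.*

*Proof.* We proceed in three steps.

*Step 1: the set $\Sigma(\Delta)$.* Let $(a,t,u)\in\Sigma(\Delta)$. By condition 2, the images of $\partial_t\Delta$ and $\partial_u\Delta$ both have dimension at least $n-1$. Since they do not span, they are the same hyperplane. Thus $(a,t)\in\Sigma(\Gamma)\subset A$. By condition 3,
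$$\operatorname{im}\partial_u\Delta(a,t,u)\ \text{ is transverse to the curve }\ \Gamma_u\Gamma_t(A_t).\tag{1}$$
Let $W\subset A\times T$ be the open subset on which (1) holds. We have shown that $\Sigma(\Delta)\subset W$.

*Step 2: moving onto the curves.* Write $T=\mathbb R^k/\mathbb Z^k$, and define
$$\Phi:B\times T'\times T\times\mathbb R^k\to B\times T',\qquad\Phi(a,t,u,v)=\big(\Gamma_t^{-1}\Gamma_u^{-1}\Gamma_{u+v}\Gamma_t(a),\,t\big).$$
For fixed $(u,v)$ this is a diffeomorphism. So $\Phi^{-1}(A)$ is a submanifold, and it contains $W\times\{0\}$.

Since $A\to T'$ is a submersion, (1) says that $\partial_v\Phi$ is transverse to $A$ along $W\times\{0\}$. Equivalently, the projection $\Phi^{-1}(A)\to B\times T'\times T$ is a submersion along $W\times\{0\}$. Its section $v=0$ over $W$ therefore extends to a neighborhood of $W$. To extend it, lift the radial segments of a tubular neighborhood of $W$ using a horizontal distribution.

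We obtain an open set $N\supset W$ and a smooth map $v:N\to\mathbb R^k$ such that
$$v|_W=0,\qquad\Delta\big(a,t,u+v(a,t,u)\big)\in\Gamma_u\Gamma_t(A_t).\tag{2}$$
Choose an open set $U\subset B\times T'$ in which $A$ is closed. After shrinking $N$, we may assume that $N\subset U\times T$ and $N\cap(A\times T)=W$.

*Step 3: cutting off.* Choose three smooth functions:

- $\chi_0$, compactly supported in $N$ and equal to $1$ near $\Sigma(\Delta)$;
- $\varrho:U\to[0,\infty)$, with zero set exactly $A$;
- $\beta:\mathbb R\to[0,1]$, equal to $1$ near $0$ and supported in $[-1,1]$.

For $\delta>0$, put
$$w(a,t,u)=\beta\big(\varrho(a,t)/\delta\big)\,(\chi_0v)(a,t,u),$$
extended by zero.

The function $\chi_0v$ vanishes on $A\times T$, and hence so does $\partial_u(\chi_0v)$. The latter has compact support in $U\times T$, and the factor $\beta(\varrho/\delta)$ does not depend on $u$. Therefore $\sup|\partial_uw|\to0$ as $\delta\to0$. Fix $\delta$ so that this supremum is less than $1$.

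For each $\lambda\in[0,1]$, the map $u\mapsto u+\lambda w(a,t,u)$ is then a local diffeomorphism of $T$ homotopic to the identity. It is thus a diffeomorphism. Define
$$\sigma_a(t,u)=\big(t,\ u+w(a,t,u)\big).$$
The parameter $\lambda$ provides the required isotopy.

A point $(a,y)$ lies in $\Sigma(\widehat\Delta)$ exactly when $(a,\sigma_a(y))\in\Sigma(\Delta)$. Either condition forces $(a,t)\in A$, and there $w=0$. Hence $\Sigma(\widehat\Delta)=\Sigma(\Delta)$.

On some open neighborhood $O$ of this set we have $w=v$. By (2), for fixed $(t,u)$ the map $a\mapsto\widehat\Delta(a,t,u)$ takes values in a curve wherever $(a,t,u)\in O$. Its rank there is at most one. $\square$

## 3. Poisson maps up to stabilization

### 3.1 Replacing a Poisson map by a nearby map

Fix a Riemannian metric and a thin family on $B$. Let $\Delta$ be the square of the family. Let $Y=\mathbb T\times\mathbb T$ be the symplectic torus with coordinates $(y,\theta)$.

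**Proposition 3.1.** *There is an $\epsilon>0$ with the following property. Let $P$ be a Poisson manifold, $p:P\to B$ a Poisson map, and $f:P\to B$ a smooth map with $d(p(x),f(x))<\epsilon$ for all $x$. Define*
$$F:P\times Y\to B,\qquad F(x,y,\theta)=\Delta(f(x),y).$$
*Then there is a diffeomorphism $h$ of $P\times Y$, covering $\mathrm{id}_P$ and isotopic to the identity, such that $F\circ h$ is Poisson.*

*Proof.* Let $\sigma$, $\widehat\Delta$ and $O$ be as in Proposition 2.4. Choose a smooth function $\chi:B\times\mathbb T\to[0,1]$ with support in $O$ and equal to $1$ near $\Sigma(\widehat\Delta)$. The compact set $K=\operatorname{supp}(1-\chi)$ is disjoint from $\Sigma(\widehat\Delta)$.

For $a,b\in B$ at distance less than the injectivity radius, write $[a,b]_s=\exp_a(s\exp_a^{-1}b)$. Define
$$\Psi_{\lambda,a,b}(y)=\widehat\Delta\Big([a,b]_{\,1-\lambda(1-\chi(a,y))},\ y\Big),\qquad\lambda\in[0,1].$$
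Its endpoints are
$$\Psi_{0,a,b}(y)=\widehat\Delta(b,y),\qquad\Psi_{1,a,b}(y)=\widehat\Delta\big([a,b]_{\chi(a,y)},y\big).$$

When $b=a$, we have $\Psi_{\lambda,a,a}=\widehat\Delta(a,\cdot)$, whose derivative is surjective at $y$ whenever $(a,y)\in K$. By compactness, there is an $\epsilon>0$, smaller than the injectivity radius, such that the following hold whenever $d(a,b)<\epsilon$.

(i) If $(a,y)\in K$, then $d_y\Psi_{\lambda,a,b}$ is surjective for every $\lambda$.

(ii) If $(a,y)\in\operatorname{supp}\chi$, then $([a,b]_s,y)\in O$ for every $s\in[0,1]$.

This $\epsilon$ does not involve $P$, $p$ or $f$.

The support of $\partial_\lambda\Psi$ lies in the set where $(a,y)\in K$. By (i), Lemma 1.1 applies with $X=\mathbb T$ and $z=(a,b)$. It gives diffeomorphisms $\phi_{\lambda,a,b}$ of $\mathbb T$ satisfying $\Psi_{1,a,b}\circ\phi_{1,a,b}=\Psi_{0,a,b}$. Put $\tau_{a,b}=\sigma_b\circ\phi_{1,a,b}^{-1}$. Then
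$$\Delta\big(b,\tau_{a,b}(y)\big)=\widehat\Delta\big([a,b]_{\chi(a,y)},y\big).\tag{3}$$

Now set
$$h(x,y,\theta)=\big(x,\ \tau_{p(x),f(x)}(y),\ \theta\big).$$
This diffeomorphism covers $\mathrm{id}_P$. It is isotopic to the identity, through the isotopies of $\sigma$ and $\phi$. By (3),
$$(F\circ h)(x,y,\theta)=\widehat\Delta\big([p(x),f(x)]_{\chi(p(x),y)},\ y\big).$$

By (P3), it suffices to show that this is a Poisson map of $x$ for each fixed $y$. Let $x_0\in P$.

- If $(p(x_0),y)\notin\operatorname{supp}\chi$, then near $x_0$ the map is $x\mapsto\widehat\Delta(p(x),y)$. It is Poisson by (P1).
- If $(p(x_0),y)\in\operatorname{supp}\chi$, then by (ii) the map $\widehat\Delta$ is evaluated at a point of $O$. By Proposition 2.4 and the chain rule, the derivative at $x_0$ has rank at most one. So (P2) applies. $\square$

**Proof of Theorem B.** We may assume $\dim B>0$. Take the thin family of Proposition 2.2, and apply Proposition 3.1 with $f=q$.

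By condition 1 of Definition 2.1, the map $F(x,y,\theta)=\Delta(q(x),y)$ is homotopic to $q\circ\mathrm{pr}$ through maps that are submersions already in the variable $x$. Lemma 1.1, applied with $X=P\times Y$, gives $F=q\circ\mathrm{pr}\circ\psi$ for a diffeomorphism $\psi$ isotopic to the identity. Hence $q\circ\mathrm{pr}\circ(\psi\circ h)$ is Poisson. $\square$

### 3.2 Iteration along a homotopy

Let $B$ and $G$ be as in Proposition 2.3. For maps $f:P\to B$ and $g:T^{2m}\to G$, we write
$$(g\cdot f)(x,z)=g(z)f(x).$$
The next result is more general than Theorem A, since $f$ need not be a submersion.

**Theorem 3.2.** *Let $P$ be a closed Poisson manifold and let $f:P\to B$ be a smooth map homotopic to a Poisson map. Then there are an integer $m$, a null-homotopic smooth map $g:T^{2m}\to G$, and a diffeomorphism $H$ of $P\times T^{2m}$, covering $\mathrm{id}_P$ and isotopic to the identity, such that $(g\cdot f)\circ H$ is Poisson.*

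*Proof.* Use the thin family of Proposition 2.3. Its square acts through the null-homotopic map
$$\bar g:Y\to G,\qquad\bar g(t,u,\theta)=\gamma(u)\gamma(t).$$
Let $\epsilon$ be given by Proposition 3.1. By subdividing a smooth homotopy, choose maps $f_0,\dots,f_l=f$ such that $f_0$ is Poisson and $d(f_j,f_{j+1})<\epsilon$ everywhere.

We show by induction that there are a null-homotopic map $g_j:Y^j\to G$ and a diffeomorphism $H_j$ of $P\times Y^j$, covering $\mathrm{id}_P$ and isotopic to the identity, such that
$$p_j:=(g_j\cdot f_j)\circ H_j$$
is Poisson. For $j=0$, take $g_0=1$ and $H_0=\mathrm{id}$.

Given $g_j$ and $H_j$, put $f'=(g_j\cdot f_{j+1})\circ H_j$. Since $H_j$ covers $\mathrm{id}_P$ and $G$ acts by isometries,
$$d\big(p_j(x,z),f'(x,z)\big)=d\big(f_j(x),f_{j+1}(x)\big)<\epsilon.$$
Thus Proposition 3.1 applies on $P\times Y^j$, with the same $\epsilon$. It gives a diffeomorphism $h$ of $P\times Y^{j+1}$ such that $(\bar g\cdot f')\circ h$ is Poisson.

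Set
$$g_{j+1}(z,z')=\bar g(z')\,g_j(z),\qquad H_{j+1}=(H_j\times\mathrm{id}_Y)\circ h.$$
Then $(g_{j+1}\cdot f_{j+1})\circ H_{j+1}=(\bar g\cdot f')\circ h$, which completes the induction. The case $j=l$ is the theorem. $\square$

**Proof of Theorem A.** Apply Theorem 3.2 to $f=q$. A null-homotopy of $g$ gives a homotopy through submersions between $g\cdot q$ and $q\circ\mathrm{pr}$. By Lemma 1.1, $g\cdot q=q\circ\mathrm{pr}\circ\psi$ with $\psi$ isotopic to the identity. Hence $q\circ\mathrm{pr}\circ(\psi\circ H)$ is Poisson.

For the last assertion, the "only if" direction follows from the definition. The "if" direction is the first assertion applied to $P\times T^{2m}$. $\square$

**Remark 3.3.** The geometry of $B$ is used twice. The isometries keep the remaining part of the homotopy from being stretched. The rank one hypothesis makes the exceptional sets $A_t$ one-dimensional, so that (P2) applies. In higher rank these sets contain flats, and the argument stops.

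## 4. Applications to Poisson quotients

### 4.1 Compact symplectic realizations

**Corollary 4.1.** *Let $B$ be as in Theorem A. The zero Poisson structure on $B$ has a compact symplectic realization if and only if, for some closed symplectic manifold $S$, one homotopy class of maps $S\to B$ contains both a submersion and a Poisson map.*

*For an arbitrary closed connected $B$, such a realization exists if and only if some Poisson map from a closed symplectic manifold to $B$ is a uniform limit of submersions.*

*Proof.* A realization satisfies both conditions. The converses follow from Theorems A and B, since $S\times T^{2m}$ is closed and symplectic. $\square$

When the fibers of $q$ are connected, the realization so obtained is a simple quotient in the sense of [CO]. Its conormal bundle, with the inclusion into the cotangent bundle, then defines Poisson quotient data as in [CO, §4.3].

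For spheres, the criterion can be read off from one submanifold. Call a closed framed submanifold $C\subset P$ of codimension $n$ **involutive** if it is the zero set of a Poisson submersion $y:U\to\mathbb R^n$, defined on a neighborhood $U$ of $C$, whose differential gives the framing.

**Corollary 4.2.** *Let $P$ be a closed Poisson manifold and $q:P\to S^n$ a submersion, with $n\geq2$. If a fiber of $q$ is framed cobordant in $P$ to an involutive submanifold, then $q$ is stably Poisson.*

*In particular, $S^n$ has a compact symplectic realization if and only if it is the base of a fibration of a closed symplectic manifold whose fiber is framed cobordant to an involutive submanifold.*

*Proof.* Shrink $U$ so that $y$ is proper onto an open ball $D$ about the origin. Compose $y$ with a smooth collapse map $D\to S^n$ that is constant near $\partial D$, and extend by that constant. The resulting map $p:P\to S^n$ is Poisson by (P1), and it has $C$ as a framed regular fiber.

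By the Pontryagin–Thom theorem [M, §7], two maps from a closed manifold to $S^n$ are homotopic exactly when their framed regular fibers are framed cobordant. So $p$ is homotopic to $q$, and Theorem A applies. For the last assertion, note that every fiber of a realization is involutive. $\square$

**Example 4.3 (Stable coisotropic submanifolds).** Let $C\subset(S,\omega)$ be closed and coisotropic of codimension $n$, and write $\omega_C=\omega|_C$. Suppose that $C$ is stable in the sense of [Bo, Gi]. This means that there are 1-forms $\alpha_1,\dots,\alpha_n$ on $C$ that restrict to a coframe of $\ker\omega_C$ and satisfy $\ker\omega_C\subset\ker d\alpha_i$.

By the coisotropic neighborhood theorem, a neighborhood of $C$ is symplectomorphic to $C\times D$ with the form
$$\omega_C+\sum_i d(y_i\alpha_i).$$
On every level of $y$, this form has the $n$-dimensional distribution $\ker\omega_C$ in its kernel. So the levels are coisotropic, and $C$ is involutive.

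Examples include Lagrangian tori, and products of a Lagrangian torus in one factor with a closed symplectic second factor. Corollary 4.2 does not require $C$ to be connected, or diffeomorphic to the fiber.

### 4.2 An example in which the torus is necessary

**Example 4.4 (Poisson structures on the three-sphere).** Let $\pi$ be a Poisson structure of constant rank two on $S^3$. Suppose that some leaf contains a simple closed curve $C$ with trivial holonomy, whose linking number with its push-off in the leaf is $\pm1$. The curve may be knotted. For instance, spin the annular open book of $S^3$ into a foliation, choose any leafwise area form, and take for $C$ the core of a page.

*There is no Poisson submersion $S^3\to S^2$.* Such a map would have rank at most one on each leaf, so its fibers would be circles contained in leaves. The symplectic foliation would then descend to a nonsingular one-dimensional foliation of $S^2$, which is impossible.

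*There is one after stabilization.* Since the holonomy is trivial, $C$ has a neighborhood $S^1\times(-1,1)^2$ in which the leaves are the levels of the last coordinate $y_2$. The function $y_2$ is a Casimir there, so $(y_1,y_2)$ makes $C$ involutive. Its framed cobordism class has Hopf invariant $\pm1$. It is therefore the class of a fiber of the Hopf fibration, or of the Hopf fibration composed with a reflection of $S^3$.

By Corollary 4.2, the closed corank-one Poisson manifold $(S^3,\pi)\times T^{2m}$ has $(S^2,0)$ as a simple Poisson quotient for some $m$.

### 4.3 Obstructions

We end by recording that the homotopical hypothesis is a real restriction, and that compact realizations of spheres have large dimension.

**Proposition 4.5.** *Let $(S,\omega)$ be a closed connected symplectic manifold of dimension $2N$, and let $q:S\to B$ be a submersion.*

1. *If $q$ is stably Poisson, then $q^*b\cup[\omega]^{N-j+1}=0$ for every $b\in H^j(B;\mathbb R)$ with $1\le j\le N+1$.*
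2. *If $q$ is Poisson and $B=S^n$, then $\dim S\geq4n-2$.*

*Proof.* For (1), first let $p:S\to B$ be any Poisson map. At each point, the pullback of a $j$-form is a sum of products of $j$ covectors spanning an isotropic subspace. Each nonzero product equals $dx_1\wedge\dots\wedge dx_j$ in suitable linear Darboux coordinates. Its wedge with $\omega^{N-j+1}$ vanishes, because every term of that power contains some $dx_i$ with $i\le j$.

Apply this on $S\times T^{2m}$ to a Poisson map homotopic to $q\circ\mathrm{pr}$. The Künneth component of top degree in the torus gives the stated identity.

For (2), the fibers are coisotropic of codimension $n$, so $\omega^{N-n+1}$ vanishes on them. Cover $S^n$ by two open balls. The preimage of each retracts onto a fiber, so $[\omega]^{N-n+1}$ vanishes on both preimages. Its square is therefore zero on $S$. Since $[\omega]^N\neq0$, we get $2(N-n+1)>N$, that is, $N\geq2n-1$. $\square$

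For example, the twistor fibration $\mathbb{CP}^3\to S^4$ is injective on real cohomology. By part (1) with $N=3$ and $j=4$, it is not stably Poisson for any symplectic form on $\mathbb{CP}^3$.
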